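# Generic 3-manifolds have cut number at most two: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sikora proved that a closed oriented 3-manifold with generic cup product form has cut number at most 2. We give a short, self-contained proof of his full theorem that uses no algebraic geometry. The space of forms has $N=\binom n3$ coordinates, and up to reordering the basis, all exceptional forms are given by one explicit polynomial formula in $N-1$ variables.

## 1. The theorem

All 3-manifolds are smooth, closed, connected and oriented. Homology and cohomology have rational coefficients. The *cut number* $c(M)$ is the largest number of disjoint closed two-sided surfaces in $M$ whose union has connected complement.

Let $\Omega$ be the space of alternating 3-forms on $\mathbb Q^n$. It has dimension $N=\binom n3$. If $b_1(M)=n$, a choice of basis of $H^1(M)$ makes the cup product form
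$$\Psi_M(a,b,c)=\langle a\cup b\cup c,[M]\rangle$$
an element of $\Omega$.

**Theorem** (Sikora [Si, Theorem 2]). *Let $n\ge 0$.*

1. *There is a set $U\subset\Omega$, open and dense in both the Zariski and the Euclidean topology, such that every form in $U$ is $\Psi_M$ for some $M$, and every $M$ with $\Psi_M\in U$ has $c(M)\le 2$.*
2. *There is a 3-manifold $M$ with $b_1(M)=n$ and $c(M)\le2$.*
3. *If $n\ge 9$, there are infinitely many such manifolds with pairwise non-isomorphic rational cohomology rings.*

### Previous proofs

Call a subspace $W\subset\mathbb Q^n$ *isotropic* for $\Psi$ if $\Psi(W,W,\mathbb Q^n)=0$. The heart of the theorem is that a generic form has no isotropic subspace of dimension 3.

Sikora proves this over an algebraically closed field. He shows that the exceptional forms make up a closed set, using Plücker coordinates and two applications of projective elimination theory. He shows that this set is proper by applying Kleiman's transversality theorem in the Grassmannian of $(3n-8)$-planes in the third exterior power. He then descends to $\mathbb Q$. Part (3) uses dimensions of orbit closures. The manifolds are supplied by Sullivan's realization theorem [Su].

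The shortest alternative I know is the standard incidence argument. Over $\mathbb C$, the exceptional forms make up the cone over the dual variety of $\mathrm{Gr}(3,n)$, studied for example in [Ho]. A dual variety is proper by a dimension count on its incidence variety [GKZ, Ch. 1]. Similar counts are used for related isotropy problems in [BGH, CXY]. This route needs the Grassmannian as a variety, the dimension of a bundle over it, the dimension bound for the image of a morphism, and a passage from $\mathbb C$ to $\mathbb Q$.

For part (2) alone, more is known. Harvey [Ha] constructed manifolds with $b_1=n$ and $c=1$ for every $n\geq1$, by computing the homology of infinite cyclic covers. Leininger and Reid [LR] gave examples with $b_1=5$ and $c=1$. These results do not give (1) or (3).

### What is new

The contribution is the proof. All the algebraic geometry in the two routes above is replaced by one change of basis, recorded in formula $(*)$ below, and one count of monomials (Lemma 1). The same lemma gives part (3). The argument stays over $\mathbb Q$, constructs no variety, and never needs the exceptional set to be closed.

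The reduction to isotropic subspaces is Sikora's, as are the underlying inequalities $3n-9<3n-8$ and $n^2<\binom n3$. Geometrically, $(*)$ is an affine chart of the incidence variety. Writing it out makes the theory around it unnecessary.

We also give a short proof of the rational case of Sullivan's theorem, by standard surgery (compare [CGO]). The paper therefore relies only on linear algebra and textbook topology, and on none of the results cited above.

## 2. The proof

Call a subset of $\mathbb Q^N$ *small* if some nonzero polynomial $P\in\mathbb Q[z_1,\dots,z_N]$ vanishes on it. Smallness is preserved by invertible linear maps. It is also preserved by finite unions, since we can multiply the polynomials.

A nonzero polynomial cannot vanish on a product of infinite sets, so it cannot vanish on an open box in $\mathbb Q^N$. Hence $\{P\neq0\}$ is dense in the Euclidean topology, and therefore in the coarser Zariski topology. It is open in both. In particular, $\mathbb Q^N$ is not small.

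The first lemma is the classical fact that $N$ polynomials in fewer than $N$ variables are algebraically dependent.

**Lemma 1.** *If $m<N$, the image of a polynomial map $f\colon\mathbb Q^m\to\mathbb Q^N$ is small.*

*Proof.* Let $d\ge1$ bound the degrees of the components $f_i$. The $D^N$ products $f_1^{\alpha_1}\cdots f_N^{\alpha_N}$ with $0\le\alpha_i<D$ have degree less than $NdD$. They therefore lie in a vector space of dimension at most $(NdD)^m$. For large $D$ they satisfy a nontrivial linear relation. This relation is a nonzero polynomial $P$ with $P\circ f=0$. ∎

**Lemma 2.** *The set $B\subset\Omega$ of forms with an isotropic subspace of dimension 3 is small.*

*Proof.* If $n<3$, then $B$ is empty, so let $n\geq 3$. Let $e_1,\dots,e_n$ be the standard basis of $\mathbb Q^n$, with dual basis $x_1,\dots,x_n$. Take $N$ variables $t_{ijk}$, where $1\le i<j<k\le n$, and put
$$y_i=x_i\quad(i\le3),\qquad y_k=x_k+t_{23k}\,x_1+t_{13k}\,x_2+t_{12k}\,x_3\quad(k\ge4),$$
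$$\Phi(t)=\sum_{i<j<k,\ \ j\ge4}t_{ijk}\;y_i\wedge y_j\wedge y_k. \tag{$*$}$$
**The variable $t_{123}$ does not occur.** By Lemma 1, the image of $\Phi$ is small. There are finitely many permutations of $e_1,\dots,e_n$, so it suffices to show that each $\Psi\in B$ lies in this image after such a permutation.

Let $W$ be a 3-dimensional isotropic subspace for $\Psi$. After permuting the $e_i$, row reduction gives $W$ a basis
$$w_1=e_1-\sum_{k\ge4}t_{23k}e_k,\qquad w_2=e_2-\sum_{k\ge4}t_{13k}e_k,\qquad w_3=e_3-\sum_{k\ge4}t_{12k}e_k$$
for some rational numbers $t_{23k},t_{13k},t_{12k}$. Put $w_k=e_k$ for $k\ge4$. Then $y_1,\dots,y_n$ is the basis dual to $w_1,\dots,w_n$, so
$$\Psi=\sum_{i<j<k}\Psi(w_i,w_j,w_k)\;y_i\wedge y_j\wedge y_k .$$
The terms with $j\le3$ vanish, because then $w_i,w_j\in W$. Setting $t_{ijk}=\Psi(w_i,w_j,w_k)$ for $j\ge4$ gives $\Psi=\Phi(t)$. ∎

**Proof of the Theorem.** We use the fact that every form in $\Omega$ is $\Psi_M$ for some $M$. This is Lemma 3, proved in the next section.

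*Parts (1) and (2).* Suppose $c(M)\ge3$. Take disjoint co-oriented surfaces $F_1,F_2,F_3$ with connected complement, and let $a_1,a_2,a_3\in H^1(M)$ be their Poincaré duals.

A short arc crossing $F_i$ closes up in the complement to a loop that meets $F_i$ once and misses the other two surfaces. So the $a_i$ are linearly independent. We have $a_i\cup a_j=0$, by disjointness when $i\ne j$ and by skew-commutativity when $i=j$. Thus the $a_i$ span an isotropic subspace, and
$$c(M)\ge3\ \Longrightarrow\ \Psi_M\in B .$$

By Lemma 2, some nonzero polynomial $P$ vanishes on $B$. The set $U=\{P\ne0\}$ satisfies (1). It is nonempty, which gives (2).

*Part (3).* Suppose we have found $M_1,\dots,M_r$ with $b_1=n$ and $c\le2$. Fix a basis of each $H^1(M_i)$.

An isomorphism of graded rings $H^*(M)\to H^*(M_i)$ is given by a matrix $g$ in degree 1 and by a nonzero scalar $\lambda^{-1}$ in degree 3. It therefore yields
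$$\Psi_M(a,b,c)=\lambda\,\Psi_{M_i}(ga,gb,gc).$$
(The same formula holds for an ungraded isomorphism $\varphi$. For $a\in H^1(M)$, let $ga$ be the degree-one part of $\varphi(a)$. As $\varphi(a)$ is nilpotent, it has no degree-zero part, so $\varphi(a\cup b\cup c)=ga\cup gb\cup gc$. Now apply $\varphi^{-1}$ and evaluate on $[M]$.)

So if $H^*(M)\cong H^*(M_i)$, then $\Psi_M$ lies in the image $S_i$ of the polynomial map $(\lambda,g)\mapsto\lambda\,g^*\Psi_{M_i}$, which has $n^2+1$ variables. For $n\ge9$,
$$N-n^2=\frac{n\,(n^2-9n+2)}{6}\ge3,$$
so each $S_i$ is small by Lemma 1.

Choose a form outside the small set $B\cup S_1\cup\dots\cup S_r$, and realize it by a manifold $M_{r+1}$. Then $b_1(M_{r+1})=n$ and $c(M_{r+1})\le2$, and its cohomology ring is not isomorphic to any of the earlier ones. Induction on $r$ proves (3). ∎

## 3. Realizing forms

**Lemma 3** (rational case of Sullivan's theorem [Su]). *Every alternating 3-form on a finite-dimensional rational vector space is isomorphic to $\Psi_M$ for some $M$.*

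*Proof.* The torus $T^3$ realizes $(\mathbb Q^3,\det)$, and $S^1\times S^2$ realizes $(\mathbb Q,0)$. Connected sums realize direct sums, the empty sum being $S^3$. Any form $\sum_{i<j<k} c_{ijk}\,x_i\wedge x_j\wedge x_k$ is the pullback of the realizable form
$$(\mathbb Q^n,0)\oplus\bigoplus_{i<j<k}(\mathbb Q^3,\det)$$
under the injection $v\mapsto\big(v,\,(c_{ijk}v_i,v_j,v_k)_{i<j<k}\big)$. By induction on codimension, it suffices to realize the restriction of any $\Psi_M$ to any hyperplane $H\subset H^1(M)$.

Write $H$ as the annihilator of a knot $K\subset M$ with $[K]\ne0$ in $H_1(M)$. Attach a 2-handle to $M\times[0,1]$ along $K\times\{1\}$, with any framing. This gives an oriented cobordism $X$ from $M$ to the surgered manifold $M'$.

Up to homotopy, $X$ is $M$ with a 2-cell attached along $K$. So restriction is an isomorphism $H^1(X)\to H$.

Likewise, $X$ is $M'$ with a 2-cell attached along the meridian $\mu$ of $K$. By Poincaré duality, some closed oriented surface in $M$ has nonzero intersection number with $K$. The part of this surface outside a thin tube around $K$ shows that a nonzero multiple of $\mu$ bounds in $M'$. So restriction is also an isomorphism $H^1(X)\to H^1(M')$.

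Since $[M]=[M']$ in $H_3(X)$, these two isomorphisms identify $\Psi_M|_H$ with $\Psi_{M'}$. ∎

**Remark.** Sikora's other theorem [Si, Theorem 1] says that for each complex semisimple Lie algebra $\mathfrak g$ there is an $M$ with $b_1(M)=\dim\mathfrak g$ and $c(M)\le\operatorname{rank}\mathfrak g$. For rank at least 2, this existence statement is a case of part (2). For $\mathfrak{sl}_2$, take $T^3$. Any two independent classes in $H^1(T^3)$ have nonzero product, so $c(T^3)\le1$.
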